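\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\AR}{\widetilde{\mathbf{R}}}
\newcommand{\poly}{\operatorname{poly}}

\title{A simpler proof of Pratt's bound for balanced tripartitioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Pratt bounded the complexity of balanced tripartitioning in terms of the asymptotic rank of a fixed tensor $T_k$. We give a simpler proof of this bound, for every $k$ and over every field. We keep Pratt's random relabelling of the universe, and replace the algebraic part of the argument by one recursion over a finite field and an observation about one random bit. The proof uses no polynomial identity lemma, field extension, or estimate of bit lengths, and it quotes no theorem about tensors. We also shorten the reduction from set cover, and show that a small change to the proof improves the bound.
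\end{abstract}

\section{Introduction}

Bj\"orklund and Kaski \cite{bk} discovered that Strassen's \emph{asymptotic rank conjecture} \cite{strassen94} would give algorithms fast enough to contradict the \emph{set cover conjecture} \cite{cygan,kt}. Pratt \cite{pratt} derived this from an unconditional theorem, which turns the asymptotic rank of one fixed tensor into a running time for a partitioning problem. In this note we reprove that theorem with fewer tools.

Two computational problems are involved.

\begin{problem}[$s$-Set Cover]
The input is an integer $t$ and a family $\sF$ of subsets of $[n]$, none with more than $s$ elements. Can $[n]$ be covered by $t$ or fewer members of $\sF$?
\end{problem}

\begin{problem}[Balanced Tripartitioning]\label{prob:bt}
The input is three families $\sF_1,\sF_2,\sF_3$ of $n$-element subsets of $[3n]$. Is there a partition $(S_1,S_2,S_3)$ of $[3n]$ with $S_i\in\sF_i$ for each $i$?
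\end{problem}

Fast subset convolution \cite{bhkk} solves Problem~\ref{prob:bt} in time $8^n\poly(n)$, although each family has at most $\binom{3n}{n}\le(27/4)^n$ members. Pratt's theorem says how much of this gap is closed by a given bound on asymptotic rank.

The proof in \cite{pratt} is the simplest we know of, and it has two parts. The combinatorial part relabels the universe at random, in the hope that a solution becomes balanced on every block of $3k$ points. The algebraic part then detects such a solution. It tests a trilinear form with the Schwartz--Zippel lemma, extending the field in characteristics $2$ and $3$. It evaluates the form by a general result on powers of concise tensors. It then moves the constants to the prime field, using the invariance of asymptotic rank under field extension, and computes there with numbers of polynomial length.

Our simplification is confined to the algebraic part, so the overall strategy remains Pratt's. We make two changes. First, we map the rank decomposition to a \emph{finite} field at the outset. All characteristics are then treated alike, and every arithmetic operation is a table lookup. Second, we compute a \emph{bilinear} product of the first two families, and use the third only to read off the answer. Two parts of a tripartition determine the remaining one, so a single random bit rules out cancellation. The recursion for this product takes one line, and that line also gives the dimension inequality needed to bound its cost.

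\subsection{Background on asymptotic tensor rank}

The book \cite{bcs} is a general reference, but we need only the definitions below. Fix any field $\F$. A \emph{tensor} on a finite index set $I$ is a function $T:I^3\to\F$, or equivalently the trilinear form $\sum T(a,b,c)X_aY_bZ_c$.

\begin{definition}
The tensor $T_k$ has index set $\binom{[3k]}{k}$. Its value at $(a,b,c)$ is $1$ if $a,b,c$ partition $[3k]$, and $0$ otherwise. We write $M_k:=\binom{3k}{k}\binom{2k}{k}$ for the number of its nonzero entries.
\end{definition}

\begin{definition}
The rank $\R(T)$ is the least $R$ for which there are $u_i,v_i,w_i:I\to\F$ with $T(a,b,c)=\sum_{i=1}^R u_i(a)v_i(b)w_i(c)$ for all $a,b,c$. The Kronecker power $T^{\otimes m}$ is the tensor on $I^m$ given by $T^{\otimes m}(a,b,c)=\prod_{\ell=1}^m T(a_\ell,b_\ell,c_\ell)$. The asymptotic rank of $T$ is $\AR(T):=\lim_{m\to\infty}\R(T^{\otimes m})^{1/m}$.
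\end{definition}

We quote one textbook fact, a form of the Nullstellensatz (see \cite[Chapter 7, Exercise 6]{am} or \cite[Theorem 4.19]{eisenbud}).

\begin{fact}\label{fact:finite}
The quotient of a finitely generated commutative ring by a maximal ideal is a finite field.
\end{fact}

We apply it to the subring of $\F$ generated by the coefficients of a rank decomposition. It is needed only to allow arbitrary $\F$. For finite $\F$ there is nothing to do, and for $\F=\Q$ one reduces modulo a prime that divides no denominator.

Algorithms run on a random-access machine that can draw uniform random integers. An algorithm and its implied constants may depend on $\F$, $k$, $\varepsilon$ and $s$. Our randomized algorithms always reject a ``no'' instance, and accept a ``yes'' instance with probability at least $2/3$.

\subsection{Results}

The theorem we reprove is the main result of \cite{pratt}.

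\begin{theorem}[Pratt]\label{thm:main}
Let $k\ge1$ and $\varepsilon>0$. Balanced tripartitioning has a randomized algorithm running in time $O(\beta^n)$, where
\[
\beta:=\left(\frac{(\AR(T_k)+\varepsilon)\cdot 27^k}{\binom{3k}{k}\binom{2k}{k}}\right)^{1/k}.
\]
\end{theorem}

We also give a shorter derivation of its consequence for set cover. Ours needs neither the downward closure of $\sF$ nor the rebalancing of nearly equal parts used in \cite{pratt}.

\begin{corollary}\label{cor:sc}
With $\beta$ as above, $s$-set cover has a randomized algorithm running in time $O(\beta^{n/3})$ for every fixed $s$.
\end{corollary}

The asymptotic rank conjecture predicts that $\AR(T_k)=\binom{3k}{k}$. Substituting this value, and taking $k$ large and $\varepsilon$ small, brings $\beta^{1/3}$ arbitrarily close to $3/2^{2/3}$. This recovers the conditional set cover algorithm of \cite{pratt}.

Finally, the same proof works with blocks that are one point shorter. We have not seen the resulting bound stated elsewhere.

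\begin{proposition}\label{prop:better}
Theorem~\ref{thm:main} remains true when $\beta$ is replaced by
\[
\beta':=27\left(\frac{\AR(T_k)+\varepsilon}{M_k}\right)^{3/(3k-1)}.
\]
\end{proposition}

A few remarks on sources and scope precede the proofs.

\begin{enumerate}
\item The relabelling and the count that goes with it are taken from \cite{pratt}. They follow the ``breaking and randomizing'' idea of Karppa and Kaski \cite{kk}, also used in \cite{bk}. Our other ingredients are standard individually. The recursion is the usual one of Strassen \cite{strassen69} and Yates \cite{yates}. Randomizing one factor to prevent cancellation is folklore from Boolean matrix multiplication. Reduction modulo a maximal ideal is classical, and finite fields already appear in this setting in \cite{bk}.

\item Later work extends Pratt's argument in other directions, using more machinery. The paper \cite{bchkp} derandomizes it with pairwise independence, under the asymptotic rank conjecture in characteristic zero. The paper \cite{bkkn} uses Steinitz's lemma to obtain arithmetic circuits for the exact counting problem.

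\item Both conjectures have recently been reported false. Chen, Mao and Zhang \cite{cmz} obtain a subexponential algorithm for $s$-set cover from newly announced algorithms for 3-SAT. Their Section~1.3 also reports a counterexample to the asymptotic rank conjecture, due to OpenAI, and a lower bound $\AR(T_k)\ge2^{3k-O(\log k)}$, due to Liu. Our proofs depend neither on these results nor on the conjectures.

\item Since $\beta=27\,((\AR(T_k)+\varepsilon)/M_k)^{1/k}$, we have $\beta'<\beta$ whenever $\beta<27$. Theorem~\ref{thm:main} improves on the base $8$ when $\AR(T_k)<(8/27)^kM_k$. Proposition~\ref{prop:better} raises this threshold by a factor of $3/2$.
\end{enumerate}

\section{Proofs of Theorem~\ref{thm:main}, Corollary~\ref{cor:sc} and Proposition~\ref{prop:better}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $m$ with $R:=\R(T_k^{\otimes m})<(\AR(T_k)+\varepsilon)^m$. Taking three new points and adding the $i$th to every member of $\sF_i$ raises $n$ by one and preserves the answer, so we may assume that $n=kmr$ for an integer $r$.

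Let $\Sigma:=\binom{[3k]}{k}^m$. We read a string in $\Sigma^j$ as a subset of $[3kmj]$ with $k$ points in each consecutive block of $3k$ points. For $A,B,C\in\Sigma^j$, let $\chi(A,B,C)$ be $1$ if the three sets form a partition of $[3kmj]$, and $0$ otherwise. For $j=1$ this is $T_k^{\otimes m}$, so
\begin{equation}\label{eq:rank}
\chi(a,b,c)=\sum_{i=1}^R u_i(a)v_i(b)w_i(c)\qquad(a,b,c\in\Sigma).
\end{equation}
Ring homomorphisms preserve this identity, so by Fact~\ref{fact:finite} we may take $u_i,v_i,w_i$ to have values in a fixed finite field $K$.

\smallskip\noindent\emph{The recursion.}
For $f,g:\Sigma^j\to K$ define $(f*g)(C):=\sum_{A,B}\chi(A,B,C)f(A)g(B)$. For $j=0$ this is multiplication in $K$. For $j\ge1$ we split off first letters. Since $\chi(aA,bB,cC)=\chi(a,b,c)\chi(A,B,C)$, identity \eqref{eq:rank} gives
\begin{equation}\label{eq:rec}
(f*g)(cC)=\sum_{i=1}^R w_i(c)\,(f_i*g_i)(C),
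\end{equation}
where $f_i(A):=\sum_a u_i(a)f(aA)$ and $g_i(B):=\sum_b v_i(b)g(bB)$. For $j=1$ this puts every product in the span of $w_1,\dots,w_R$. Each indicator $1_c$ is such a product, namely $1_a*1_b$ for any $a,b$ with $\chi(a,b,c)=1$. Hence $|\Sigma|\le R$. A call to \eqref{eq:rec} on $\Sigma^j$ therefore makes $R$ recursive calls and $O(|\Sigma|^j)\le O(R^j)$ other operations, so a product on $\Sigma^r$ costs $O(rR^r)$ operations in $K$.

\smallskip\noindent\emph{One trial.}
Draw a uniform permutation $\sigma$ of $[3n]$. For $A\in\Sigma^r$, let $f(A)$ be an independent fair bit if $\sigma(A)\in\sF_1$, and $0$ otherwise. For $B\in\Sigma^r$, let $g(B)$ be $1$ if $\sigma(B)\in\sF_2$, and $0$ otherwise. Compute $f*g$, and accept if $(f*g)(C)\ne0$ for some $C\in\Sigma^r$ with $\sigma(C)\in\sF_3$.

A nonzero sum has a nonzero term, so the trial accepts only if a solution exists. Conversely, fix a solution and let $(A,B,C)$ be its preimage under $\sigma$. This is uniform among the at most $3^{3n}$ ordered partitions of $[3n]$ into three $n$-sets, and $M_k^{n/k}$ of these have all their parts in $\Sigma^r$. So $A,B,C\in\Sigma^r$ with probability at least $p:=M_k^{n/k}/27^n$. In that event, as $A$ and $C$ determine $B$, the bit $f(A)$ occurs in $(f*g)(C)$ with coefficient $g(B)=1$. Whatever the other bits are, at most one of its two values makes $(f*g)(C)$ vanish. The trial thus accepts with probability at least $p/2$, and $\lceil4/p\rceil$ independent trials all reject with probability at most $e^{-2}<1/3$.

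\smallskip\noindent\emph{Running time.}
Sort the input once, so that each membership test takes time $\poly(n)$. The trials then take time $R^rp^{-1}\poly(n)=\gamma^n\poly(n)$, where $\gamma:=(R^{1/m}27^k/M_k)^{1/k}<\beta$. The sorting also fits in this time, because $R^{1/m}\ge\binom{3k}{k}$ gives $\gamma\ge27/\binom{2k}{k}^{1/k}\ge27/4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sc}]
We may assume that $n>s$ and $t\le n$. We may also assume that $3\mid n$, by adding at most two new points, adding their singletons to $\sF$, and raising $t$ to match. Note that $|\sF|=\poly(n)$. Let $\tau(X)$ be the least number of members of $\sF$ that cover $X$, or $\infty$ if there is no cover. Starting from $\tau(\emptyset)=0$, the recurrence
\[
\tau(X)=1+\min\{\tau(X\setminus P):P\in\sF,\ P\cap X\ne\emptyset\}
\]
tabulates $\tau(X)$ for all $|X|\le n/3$ in time $(27/4)^{n/3}\poly(n)$.

We claim that $\tau([n])\le t$ if and only if there are $P,Q\in\sF$ and a partition of $[n]$ into sets $S_1,S_2,S_3$ of size $n/3$ such that
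\[
\sum_{i=1}^3\tau\bigl(S_i\setminus(P\cup Q)\bigr)\le t-2.
\]
The ``if'' direction is clear. For the other, take a cover by at most $t$ sets; it has at least two, since $n>s$. Assign each point to a set of the cover that contains it, list the points so that those assigned to the same set are consecutive, and cut the list into thirds. The two cuts split at most two groups. Let $P,Q$ be distinct sets of the cover that include the owners of the split groups. Every other group lies within one third, which proves the claim.

Now for all $P,Q\in\sF$ and all nonnegative integers $t_1,t_2,t_3$ with sum $t-2$, apply Theorem~\ref{thm:main}, with $\varepsilon/2$ in place of $\varepsilon$, to the families
\[
\sF_i:=\left\{X\in\tbinom{[n]}{n/3}:\tau\bigl(X\setminus(P\cup Q)\bigr)\le t_i\right\}.
\]
Accept if any of these $\poly(n)$ calls accepts. As $\beta>27/4$, the total time is $O(\beta^{n/3})$.
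\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:better}]
Deleting the point $3k$ identifies $\binom{[3k]}{k}$ with the subsets of $[3k-1]$ of size $k$ or $k-1$. If three such subsets partition $[3k-1]$, then exactly one has size $k-1$. So three $k$-sets partition $[3k]$ if and only if their images partition $[3k-1]$. We may therefore run the proof of Theorem~\ref{thm:main} with blocks of $3k-1$ points, leaving \eqref{eq:rank}, \eqref{eq:rec} and the trial unchanged. Pad so that $(3k-1)m$ divides $n$. There are then $L:=3n/(3k-1)$ blocks, with $L=mr$ and $3\mid L$.

Only the count behind $p$ changes. A partition with parts in $\Sigma^r$ consists of three $n$-sets exactly when each part is the short one in $L/3$ blocks. The number of such partitions is
\[
\binom{L}{L/3,\,L/3,\,L/3}\left(\frac{M_k}{3}\right)^{L}\ge\frac{M_k^L}{(L+1)^2},
\]
since the central coefficient is the largest of at most $(L+1)^2$ trinomial coefficients with sum $3^L$. So we can take $p=M_k^L/((L+1)^2\,27^n)$. The trials take time $\gamma'^{\,n}\poly(n)$, where $\gamma':=27\,(R^{1/m}/M_k)^{3/(3k-1)}<\beta'$. Finally $M_k/R^{1/m}\le\binom{2k}{k}\le4^k/2\le4^{(3k-1)/3}$, so $\gamma'\ge27/4$ and the sorting again fits in this time.
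\end{proof}

\end{document}
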